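\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pH}{{}^{\mathrm{p}}\!\mathcal{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lyubeznik tables of Cohen--Macaulay rings\\
and of normal domains in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
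\maketitle

\centerline{Mathematics Subject Classification: 13D45, 14B05, 14F10, 32S60}

\begin{abstract}
This paper determines all Lyubeznik tables of Cohen--Macaulay local
rings essentially of finite type over a field of characteristic zero.
In each dimension they are described by explicit linear conditions.
Every one of them is the table of a rational singularity, and also of a
normal Gorenstein singularity. The tables of normal domains are
determined as well. The method is to pass from $\D$-modules to perverse
sheaves, and to contract families of rational curves which change
exactly over prescribed subvarieties. It also shows that the local
cohomology modules of an arbitrary ideal in a complex polynomial ring
reappear as those of a prime ideal with normal Gorenstein quotient.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(S,\m)$ be a regular local ring of dimension $N$ containing a
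field, and let $A=S/I$ have dimension $d$. In 1993 Lyubeznik [L] proved
that the numbers
$$\lambda_{p,i}(A)=\dim_{S/\m}\Ext^p_S\big(S/\m,\,H^{N-i}_I(S)\big)$$
depend only on $A$. They vanish unless $0\le p\le i\le d$, and form the
{\bf Lyubeznik table} of $A$. For Cohen--Macaulay rings, the behaviour
of this table depends on the characteristic. In positive characteristic
the vanishing theorem of Peskine and Szpiro [P-S] makes the table
trivial: its only nonzero entry is $\lambda_{d,d}=1$. The same holds for
Cohen--Macaulay Stanley--Reisner rings over any field (see [A]). In
characteristic zero it fails, since the variety of $2\times3$ matrices of
rank at most one has $\lambda_{0,3}=\lambda_{2,4}=\lambda_{4,4}=1$.

Further nontrivial tables come from the computations of Garc\'{\i}a
L\'opez and Sabbah [G-S] for isolated singularities, of Switala [Sw] for
cones over nonsingular varieties, and of L\H{o}rincz and Raicu [L-R] for
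determinantal rings. In the opposite direction, Dao and Takagi [D-T],
extending work of Ogus [O] and Varbaro [V], proved that a
Cohen--Macaulay ring essentially of finite type has $\lambda_{p,i}=0$
whenever $i<d$ and $i-p\le2$. Constraints of another kind were drawn from
a spectral sequence by \`Alvarez Montaner and Yanagawa [A-Yn], who point
out how little is known about the possible tables outside low dimensions
and isolated singularities. \`Alvarez Montaner and Yassemi [A-Ys] found
the shape of the table under Serre's conditions $(S_r)$, in positive
characteristic and for Stanley--Reisner rings. These results leave open
which tables belong to Cohen--Macaulay rings in characteristic zero, and
whether Gorenstein or rational singularities obey further restrictions.

Both questions are answered here, in every dimension. To describe the
answer, we record a table as the polynomial
$$\Lambda=\sum_{p,i}\lambda_{p,i}\,t^{i-p}u^i ,$$
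and we put
$$\theta_{k,i,j}=t^ku^i+t^{k+1}u^j\qquad (k<j<i).$$
We prove (Theorem \ref{main}) that {\sl the tables of $d$-dimensional
Cohen--Macaulay local rings, essentially of finite type over a field of
characteristic zero, are exactly the polynomials}
$$u^d\;+\sum_{2\le k<j<d}a_{k,j}\,\theta_{k,d,j}
\;+\sum_{3\le k<j<i<d}a_{k,i,j}\,\theta_{k,i,j}$$
{\sl with nonnegative integer coefficients $a_{k,j}$ and $a_{k,i,j}$.
Each is the table of a rational singularity of dimension $d$, and of a
normal Gorenstein singularity of dimension $d$. Rings satisfying $(S_3)$
have no other tables.} For normal domains, and for rings satisfying
$(S_2)$, the answer is the same with the lower bounds $2$ and $3$
replaced by $1$ and $2$ (Theorem \ref{normal}). The necessity of these
conditions follows quickly from known theorems. The new part is the
construction of the singularities. The paper is arranged as follows.

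In section 2, we convert the above description into linear inequalities
and prove its necessity. We then use the Riemann--Hilbert correspondence
to express the table of a complex variety $X$ through the perverse
cohomology of $\Q_X$, as is done in [G-S] and by Reichelt, Saito and
Walther [R-S-W].

In section 3, we attach a model $W$ to each $\theta_{k,i,j}$. All the
models lie in one product of coordinate crosses. They are built from
complexes of Klee and Novik [K-N], and are in general neither normal nor
Cohen--Macaulay.

In section 4, we make a rational singularity out of any list of models.
It is the total space of a family of surfaces, obtained by contracting
rational curves which exist exactly over the models. The idea behind this
is Artin's simultaneous resolution [Ar], but the family is written down
directly.

In section 5, we give a second construction, which yields the Gorenstein
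examples and the normal examples. Singularities with a prescribed
exceptional fibre were constructed earlier, by a different method, in
Koll\'ar's work on links [K].

In section 6, we prove the classification. We also obtain a statement
about the $\D$-modules themselves (Theorem \ref{modules}).

\section{Preliminaries on Lyubeznik tables}

Sections 2.1 and 2.2 deal with the numerical conditions. Section 2.3
collects the facts on perverse sheaves which are used in all the
constructions.

\subsection{Admissible tables}

A {\bf table of size $d$} is an array of nonnegative integers
$\lambda_{p,i}$, zero outside $0\le p\le i\le d$. We identify it with its
polynomial $\Lambda$. The monomial $t^ku^i$ is said to have {\bf degree}
$k$ and {\bf column} $i$.

\begin{definition}
Let $s\in\{2,3\}$. A table of size $d$ is {\bf $s$-admissible} if
$\Lambda-u^d$ is a sum (possibly empty, with repetitions allowed) of
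polynomials $\theta_{k,i,j}$ such that
$$s-1\le k<j<i\le d,\qquad\mbox{and $i=d$ if $k=s-1$.}$$
\end{definition}

For $k\ge0$ put $\beta_k(i)=\sum_{j\le i}\lambda_{j-k,j}$, and define
$\gamma_{-1}=1$ and $\gamma_k=\beta_k(d)-\gamma_{k-1}$.

\begin{lemma}\label{ineq}
A table of size $d$ is $s$-admissible if and only if
\begin{enumerate}
\item[(1)] $\lambda_{p,i}=0$ whenever $i<d$ and $i-p<s$,
\item[(2)] $\gamma_k\ge0$ for all $k\ge0$, and
\item[(3)] $\beta_k(i)\le\gamma_{k-1}+\beta_{k+1}(i-1)$ for all $k\ge0$
and $i\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\Lambda$ as a multiset of monomials, and suppose it is
admissible. Then (1) is clear. Call the first term of each
$\theta_{k,i,j}$ upper and the second lower, and count the remaining
$u^d$ as lower. By induction on $k$, there are $\gamma_{k-1}$ lower and
$\gamma_k$ upper monomials of degree $k$. This gives (2). An upper
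monomial of degree $k$ and column $\le i$ has a partner of degree $k+1$
and column $\le i-1$. This gives (3).

Conversely, list the monomials of each degree $k$ by increasing column.
Using (2), call the first $\gamma_{k-1}$ lower and the other $\gamma_k$
upper. Match the $\nu$-th upper monomial of degree $k$ with the $\nu$-th
lower monomial of degree $k+1$. If the former has column $i$, then
$\beta_k(i)\ge\gamma_{k-1}+\nu$. By (3), the latter has column $j<i$. So
each pair adds up to some $\theta_{k,i,j}$, and (1) gives the bounds on
$k$. One monomial of degree $0$ is left over, and it is $u^d$ by (1).
\end{proof}

\subsection{Necessary conditions}

Let $S$ be a regular local ring of dimension $N$, essentially of finite
type over a field of characteristic zero. Let $E$ be the injective hull
of its residue field. We use two known results.

\medskip
\noindent{\bf (Vanishing)} If $0\le g\le3$ and $\depth S/I\ge g$, then
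$H^q_I(S)=0$ for $q>N-g$. The cases $g=0$ and $g=1$ are the theorems of
Grothendieck and of Hartshorne--Lichtenbaum. The case $g=2$ is due to
Ogus [O], and $g=3$ is Corollary 2.8 of [D-T].

\medskip
\noindent{\bf (Length)} After completing $S$, the spectral sequence
$$E_2^{p,q}=H^p_\m H^q_I(S)\Longrightarrow H^{p+q}_\m(S)$$
is one of modules over the ring of differential operators. The module
$E$ is simple, and $E_2^{p,N-i}\cong E^{\oplus\lambda_{p,i}}$. See [L],
and section 2 of [A-Yn].

\begin{proposition}\label{necessary}
If $A=S/I$ satisfies $(S_s)$, where $s\in\{2,3\}$, then its table is
$s$-admissible.
\end{proposition}

\begin{proof}
A catenary local ring satisfying $(S_2)$ is equidimensional. So for a
prime $\mathfrak p\supset I$ with $\dim S/\mathfrak p=e$, we have
$\depth A_{\mathfrak p}\ge\min(s,d-e)$. By (Vanishing) for
$S_{\mathfrak p}$,
$$H^q_I(S)_{\mathfrak p}=0\qquad\mbox{for } q>\max(N-e-s,\,N-d).$$
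Hence for $i<d$ the support of $H^{N-i}_I(S)$ has dimension at most
$i-s$. Therefore $\lambda_{p,i}=0$ for $i<d$ and $i-p<s$.

The differential $d_r$, $r\ge2$, goes from position $(p,N-j)$ to
position $(p+r,N-i)$, where $i=j+r-1>j$. The monomials of these two
positions add up to $\theta_{k,i,j}$ with $k=j-p-1<j$. The abutment is a
single copy of $E$, in total degree $N$. Counting lengths, $\Lambda$ is a
sum of polynomials $\theta_{k,i,j}$ and one monomial of degree $0$. The
vanishing just proved shows that this monomial is $u^d$, and gives the
bounds on $k$.
\end{proof}

\subsection{Passage to perverse sheaves}

From now on, varieties are reduced schemes of finite type over $\C$,
possibly reducible. Complexes are bounded, algebraically constructible
complexes of sheaves of $\Q$-vector spaces. A complex on a closed subset
is identified with its extension by zero. We use the following notation.

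\medskip
\begin{tabular}{ll}
$\pH^iK$ & the $i$-th perverse cohomology of $K$ (middle perversity).\\
$K\ge a$ & means that $\pH^iK=0$ for all $i<a$.\\
$K_{<a}$ & the perverse truncation of $K$ in degrees $<a$.\\
$K_0$ & the stalk of $K$ at a marked point $0$.\\
$\delta$ & the skyscraper sheaf $\Q$ at $0$.
\end{tabular}
\medskip

The following facts are standard (see chapters 2 and 4 of [B-B-D]).
\begin{enumerate}
\item[(P1)] If $K\ge a$ has support of dimension $\le e$, then its
ordinary cohomology sheaves vanish in degrees $<a-e$. An ordinary sheaf
with support of dimension $\le e$ has $\pH^i=0$ for $i>e$.
\item[(P2)] If $f$ is proper with fibres of dimension $\le e$ and
$K\ge a$, then $Rf_*K\ge a-e$. If $f$ is finite, then $f_*$ is t-exact.
If $\iota$ is a closed embedding and $K\ge a$, then $\iota^!K\ge a$.
\item[(P3)] Extension by zero along an affine open embedding is t-exact.
Consequently, if $K\ge a$ and $X'$ is locally the zero set of $c$
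functions, then $K|_{X'}\ge a-c$.
\item[(P4)] Pullback along $X\times\A^e\to X$ raises perverse degrees by
$e$.
\item[(P5)] If $K'\to K\to K''$ is a distinguished triangle and
$K''\ge a$, then $K'_{<a}\cong K_{<a}$.
\end{enumerate}

For a complex $K$ on a variety with a marked point $0$, put
$$\Lambda(K)=\sum_{p,i}\dim H^{-p}\big((\pH^iK)_0\big)\,t^{i-p}u^i .$$
Let $X\subset\A^N$ be closed. The de Rham functor, normalized to send
$\OO$ to $\C[N]$, is an equivalence from regular holonomic $\D$-modules
to perverse sheaves, and it commutes with derived sections with support
(see [H-T-T]). It follows that
\begin{equation}\label{rh}
DR\big(H^{N-i}_X(\OO_{\A^N})\big)\ \mbox{ is the Verdier dual of }\
\pH^i\Q_X\otimes\C .
\end{equation}
Taking sections supported at $0$ and dualizing, we see that {\sl the
Lyubeznik table of $\OO_{X,0}$ is $\Lambda(\Q_X)$} (compare [R-S-W]).

The last column of the table can be recovered from the truncation
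$(\Q_X)_{<d}$. For this we define
$$\Lambda_d(K)=\Lambda(K_{<d})
+\sum_k\dim H^{k+1}\big((K_{<d})_0\big)\,t^ku^d .$$
This depends only on $K_{<d}$, is additive in direct sums, and satisfies
\begin{equation}\label{shift}
\Lambda_d(K[-s])=(tu)^s\Lambda_{d-s}(K).
\end{equation}

\begin{lemma}\label{last}
Let $\dim X=d$, and suppose that the stalk of $(\Q_X)_{<d}$ at $0$ has
cohomology only in positive degrees. Then
$\Lambda(\Q_X)=u^d+\Lambda_d(\Q_X)$.
\end{lemma}

\begin{proof}
Take the long exact sequence of stalks of the triangle
$(\Q_X)_{<d}\to\Q_X\to(\pH^d\Q_X)[-d]$.
\end{proof}

For a proper map $f:Z\to T$, let $C(Z)$ denote the cone of
$\Q_T\to Rf_*\Q_Z$.

\begin{lemma}\label{contract}
Let $\pi:Y\to X$ be proper, and an isomorphism over the complement of a
closed set $T$. Put $Z=\pi^{-1}(T)$. If $R\pi_*\Q_Y\ge d$, then
$(\Q_X)_{<d}\cong(C(Z)[-1])_{<d}$.
\end{lemma}

\begin{proof}
The cone of $\Q_X\to R\pi_*\Q_Y$ is supported on $T$, and is $C(Z)$ by
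proper base change. Apply (P5) to $C(Z)[-1]\to\Q_X\to R\pi_*\Q_Y$.
\end{proof}

\begin{example}\label{star}
Let $\ell_1,\dots,\ell_r$ be copies of $\PP^1$ which have a common point
$o$ and are otherwise disjoint. For closed subsets $W_1,\dots,W_r$ of
$T$, put
$$Z=(\{o\}\times T)\cup\bigcup_a(\ell_a\times W_a).$$
The complement of the section $\{o\}\times T$ is the disjoint union of
the $\A^1\times W_a$. Hence $C(Z)\cong\bigoplus_a\Q_{W_a}[-2]$.
\end{example}

\begin{lemma}\label{cut}
Let $T\subset X$ be closed, with $\Q_{X-T}\ge M$. Let $X'\subset X$ be
the zero set of $c$ regular functions which vanish on $T$. Then
$(\Q_X)_{<M-c}\cong(\Q_{X'})_{<M-c}$.
\end{lemma}

\begin{proof}
Suppose $c=1$, and let $j:X-X'\to X$ be the inclusion. As
$X-X'\subset X-T$, we have $j_!\Q\ge M$ by (P3). Apply (P5) to
$\Q_X\to\Q_{X'}\to j_!\Q[1]$. Moreover $\Q_{X'-T}\ge M-1$ by (P3), so the
general case follows by induction.
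\end{proof}

\section{Models in a product of coordinate crosses}

Let
$$V_n=\{x_1y_1=\dots=x_ny_n=0\}\subset\A^{2n},$$
with the origin as marked point. It has dimension $n$, and $\Q_{V_n}\ge n$
by (P3). We regard $\A^n$ as the subspace $y=0$ of $V_n$. In this section
we find subsets of $V_n$ which produce the polynomials $\theta_{k,i,j}$
one at a time.

\subsection{Sign changes}

To a point $z\in V_n$ attach a word in the signs $+$ and $-$ as follows.
For $i=1,\dots,n$ in turn, write $+$ if $x_i\ne0$, write $-$ if
$y_i\ne0$, and write nothing if $x_i=y_i=0$. Let $\mathrm{ch}(z)$ be the
number of sign changes in this word. Let $\mathrm{ch}(z,\pm)$ be the
number of sign changes after the sign $\pm$ is appended. Put
$$B_k=\{z:\mathrm{ch}(z)\le k\},\qquad
U^\pm_k=\{z:\mathrm{ch}(z,\pm)\le k\}\qquad(k\ge0),$$
and $B_{-1}=\{0\}$, $U^\pm_{-1}=\emptyset$. Deleting a sign never
increases the number of changes, so these sets are unions of coordinate
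subspaces. The $B_k$ are the Stanley--Reisner varieties of the complexes
studied in [K-N].

For $z\ne0$, the two numbers $\mathrm{ch}(z,\pm)$ are $\mathrm{ch}(z)$
and $\mathrm{ch}(z)+1$ in some order. Therefore
\begin{equation}\label{cupcap}
U_k^+\cup U_k^-=B_k,\qquad U_k^+\cap U_k^-=B_{k-1}\qquad(k\ge0).
\end{equation}

\begin{lemma}\label{signs}
For all $k\ge-1$ we have $\Q_{U_k^\pm}\ge n$ and
$(\Q_{B_k})_{<n}\cong(\delta[-k-1])_{<n}$.
\end{lemma}

\begin{proof}
We prove the first statement by induction on $n$. The cases $n=0$ and
$k=-1$ are clear. Write $U^\pm_k(n)$ to show the dependence on $n$, and
let $L^+$ and $L^-$ be the $x_n$-axis and the $y_n$-axis. We have
$U^-_{k-1}(n-1)\subset U^+_k(n-1)$, and
$$U_k^+(n)=\big(U_k^+(n-1)\times L^+\big)\cup
\big(U_{k-1}^-(n-1)\times L^-\big).$$
The two pieces meet in $U^-_{k-1}(n-1)\times\{0\}$. By induction and
(P4), the constant sheaves on the pieces are $\ge n$, and that on their
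intersection is $\ge n-1$. The Mayer--Vietoris triangle gives
$\Q_{U_k^+(n)}\ge n$. The case of $U_k^-$ is symmetric.

For $k\ge0$, (\ref{cupcap}) gives a triangle
$$\Q_{B_{k-1}}[-1]\to\Q_{B_k}\to\Q_{U_k^+}\oplus\Q_{U_k^-}.$$
The second statement follows from (P5) by induction on $k$, starting from
$\Q_{B_{-1}}=\delta$.
\end{proof}

\subsection{The models}

\begin{proposition}\label{models}
Let $-1\le k<j<i\le n$, with $i=n$ if $k=-1$. There is a closed subset
$W\subset V_n$ containing $0$ such that
$$\Lambda_n(\Q_W)=\theta_{k,i,j},$$
and such that the stalk of $(\Q_W)_{<n}$ at $0$ has no cohomology in
negative degrees.
\end{proposition}

\begin{proof}
If $k=-1$, take a linear subspace $W\subset\A^n$ of dimension $j$. Then
$(\Q_W)_{<n}=\Q_W$, and $\Lambda_n(\Q_W)=u^j+t^{-1}u^n$.

Let $k\ge0$. Put $p=j-k-1\ge0$ and $e=i-p\ge k+2$. Form $U^\pm=U^\pm_k$
and $B_{k-1}$ inside $V_e$. Let $J$ be the extension by zero of the
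constant sheaf on $U^--B_{k-1}$. From the triangle
$\Q_{B_{k-1}}[-1]\to J\to\Q_{U^-}$, Lemma \ref{signs} and (P5), we get
$J_{<e}\cong\delta[-k-1]$. By (P1), $J$ has no perverse cohomology above
degree $e$. As $J_0=0$, the stalk of $(\pH^eJ)[-e]$ at $0$ is therefore
$\Q[-k]$. Thus
$$\Lambda(J)=t^ku^e+t^{k+1}u^{k+1}.$$
Let $J'$ be the pullback of $J$ to $\A^p\times V_e$. By (P4) it has
perverse cohomology only in degrees $j$ and $i$, and
$\Lambda(J')=u^p\Lambda(J)=\theta_{k,i,j}$.

Inside $V_n=V_p\times V_e\times V_{n-i}$ put
$$W=W^+\cup(\A^p\times U^-\times\{0\}),\qquad\mbox{where }
W^+=\A^p\times U^+\times\A^{n-i}.$$
There is a triangle $J'\to\Q_W\to\Q_{W^+}$, and $\Q_{W^+}\ge n$. Hence
$(\Q_W)_{<n}\cong J'_{<n}$. If $i<n$, this is $J'$, whose stalk at $0$ is
zero, and so $\Lambda_n(\Q_W)=\Lambda(J')$. If $i=n$, it is
$\Q_{\A^p}[-k-1]$, and so $\Lambda_n(\Q_W)=t^{k+1}u^j+t^ku^n$.
\end{proof}

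The reason for keeping all the models inside $V_n$ is the following.

\begin{lemma}\label{toric}
For $n\ge1$, the complete intersection
$$T_n=\{x_1y_1=x_2y_2=\dots=x_ny_n\}\subset\A^{2n}$$
contains $V_n$, is irreducible of dimension $n+1$, and has rational
singularities.
\end{lemma}

\begin{proof}
The set $T_n-V_n$ is a subtorus of $(\C^*)^{2n}$ of dimension $n+1$, and
it acts on $T_n$. Every component of $T_n$ has dimension at least
$n+1>\dim V_n$, so this torus is dense. By the Jacobian criterion, $T_n$
is nonsingular at every point where at most one pair $(x_i,y_i)$
vanishes. So the singular locus has dimension at most $n-2$, and the
complete intersection $T_n$ is normal. A normal toric variety has
rational singularities.
\end{proof}

\section{From the models to rational singularities}

In section 4.1 we write down a family of surfaces, and in section 4.2 we
contract its compact curves. The data are as follows.
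\begin{itemize}
\item $T\subset\A^m$ is an irreducible variety of dimension $d-2$ with
rational singularities, which is the zero set of $m-d+2$ polynomials.
\item $W_1,\dots,W_r$ are closed subsets of $T$ containing $0$, with
$r\ge1$. They need not be distinct.
\end{itemize}

\subsection{A family of surfaces}

Choose polynomials $f_{a,1},\dots,f_{a,c}$ on $\A^m$ with zero set $W_a$.
By adding zeros to the lists, we arrange that $c$ is independent of $a$
and that
$$f_{a,1}=f_{a,2}=0 .$$
Let $\Omega\subset\A^m$ be the affine open set on which
$a+f_{a,j}\ne a'+f_{a',j'}$ for all $a\ne a'$ and all $j,j'$. It contains
$0$. We replace $T$ and the $W_a$ by their intersections with $\Omega$.

Let $\PP=\Proj\C[v,w,h]$ be the weighted projective plane with weights
$1,1,r$. The sheaf $\OO_\PP(r)$ is invertible. The plane is nonsingular
except for at most a quotient singularity at $o=(0:0:1)$. The curves
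$\ell_a=\{v=aw\}$, for $1\le a\le r$, are copies of $\PP^1$ meeting only
at $o$. For $(b,z)\in\Omega\times\A^c$ and $1\le j\le c$, define forms of
degree $r$ by
$$G_j=\prod_{a=1}^r\big(v-(a+f_{a,j}(b))w\big),\qquad
F_j=G_j-z_j(h-jw^r).$$
Let $Y_\Omega\subset\PP\times\Omega\times\A^c$ be the subscheme
$F_1=\dots=F_c=0$, and put $Y=Y_\Omega\times_\Omega T$. Let
$\rho:Y_\Omega\to\Omega\times\A^c$ be the projection.

\begin{lemma}\label{family}
(1) $Y_\Omega$ is a variety of pure dimension $m+2$ with quotient
singularities. $Y$ is an irreducible variety of dimension $d$ with
rational singularities.

(2) The fibre of $\rho$ over $(b,z)$ is finite if $z\ne0$. Over $(b,0)$
it is the union of $\{o\}$ and those $\ell_a$ for which $b\in W_a$.

(3) $H^q(Y,\OO_Y)=0$ for $q>0$.
\end{lemma}

\begin{proof}
(1) Let $H_j=\{h=jw^r\}\subset\PP$. Away from $H_j$, the equation $F_j=0$
expresses $z_j$ as a regular function. So the part of $Y_\Omega$ outside
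all the $H_j$ is isomorphic to $(\PP-\bigcup H_j)\times\Omega$.

At a point of $Y_\Omega$ over $H_j$ we have $G_j=0$. Then $w\ne0$, since
$w=0$ would force $v=h=0$. So the point lies over no other $H_{j'}$, and
the other $z_{j'}$ can be eliminated. In the chart $w=1$ one equation
$F_j=0$ remains. Its derivative in $v$ is nonzero, because $G_j$ has
simple roots. Thus $Y_\Omega\to\Omega$ is smooth of relative dimension
$2$ at this point.

The statements on dimension and singularities follow. The part of $Y$
over $\bigcup H_j$ has dimension $d-1$, and its complement is
irreducible. So $Y$ is irreducible.

(2) The fibre contains a curve only if the $F_j$ have a common factor.
Suppose they do, and that some $z_j$ is nonzero. That $F_j$ is
irreducible, being linear in $h$ with a nonzero constant coefficient. All
of $F_1,\dots,F_c$ have degree $r$ and contain $v^r$ with coefficient
$1$, so they are all equal. Comparing coefficients of $h$ gives
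$z_1=\dots=z_c\ne0$. But $G_1=G_2$, so $F_2-F_1=z_1w^r\ne0$, a
contradiction.

For $z=0$ the fibre is the common zero set of the $G_j$. The zero set of
$G_1$ is $\bigcup\ell_a$. By the choice of $\Omega$, the form $G_j$
vanishes on $\ell_a-\{o\}$ if $f_{a,j}(b)=0$, and has no zero there
otherwise.

(3) Let $Y'\subset\PP\times T\times\A^c$ be the hypersurface $F_1=0$. The
canonical sheaf of $\PP$ is $\OO(-r-2)$, so $H^2(\PP,\OO(-r))=0$. Also
$H^1(\PP,\OO)=0$. The sequence $0\to\OO(-r)\to\OO\to\OO_{Y'}\to0$ now
gives $H^1(Y',\OO_{Y'})=0$. As $Y'$ is proper over the affine variety
$T\times\A^c$ with fibres of dimension $1$, coherent sheaves on $Y'$ have
no cohomology in degrees $\ge2$. Since $\OO_Y$ is a quotient of
$\OO_{Y'}$, (3) follows.
\end{proof}

\subsection{The contraction}

\begin{proposition}\label{rational}
The variety $X=\Spec H^0(Y,\OO_Y)$ is irreducible of dimension $d$, has
rational singularities, and contains $T$ as a closed subvariety.
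Moreover
$$(\Q_X)_{<d}\cong\bigoplus_a\big(\Q_{W_a}[-3]\big)_{<d}.$$
\end{proposition}

\begin{proof}
Let $Y\stackrel{\pi}{\to}X\stackrel{\nu}{\to}T\times\A^c$ be the Stein
factorization of $\rho|_Y$. The section $b\mapsto(o,b,0)$ of $Y\to T$
embeds $T$ in $X$. The fibres of $\rho$ over $T\times\{0\}$ are
connected, so the image of this embedding is $\nu^{-1}(T\times\{0\})$.
By Lemma \ref{family}(2), $\pi$ is finite, and hence an isomorphism, over
$X-T$. Also $\pi^{-1}(T)$ is the variety $Z$ of Example \ref{star}.

The variety $X$ is normal, and $R\pi_*\OO_Y=\OO_X$ by Lemma
\ref{family}(3). Composing $\pi$ with a resolution of $Y$, and using
Lemma \ref{family}(1), we see that $X$ has rational singularities.

By Lemma \ref{contract} and Example \ref{star}, it remains to show that
$R\pi_*\Q_Y\ge d$. Consider $K=R\rho_*\Q_{Y_\Omega}$. Its support has
dimension $m+2$. Its higher cohomology sheaves vanish above degree $2$,
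and are supported on $\Omega\times\{0\}$, which has dimension $m$. Thus
$\pH^iK=0$ for $i>m+2$. As $Y_\Omega$ has quotient singularities and
$\rho$ is proper, $K[m+2]$ is Verdier self-dual. Hence $K\ge m+2$. By
proper base change and (P3),
$$\nu_*R\pi_*\Q_Y=K|_{T\times\A^c}\ \ge\ (m+2)-(m-d+2)=d .$$
The functor $\nu_*$ is t-exact and kills no nonzero complex, so
$R\pi_*\Q_Y\ge d$.
\end{proof}

\section{From the models to normal and Gorenstein singularities}

We first contract an arbitrary family of connected curves inside a
nonsingular variety of large dimension. We then cut the result down to
the required dimension, and finally apply this to two families.

Throughout, $T\subset\A^m$ is a nonempty closed subvariety, and $o$ is a
point of a projective space $\PP^R$. We let $Z\subset\PP^R\times T$ be a
closed subvariety containing $\{o\}\times T$, whose fibres over $T$ are
connected and of dimension at most $1$.

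\subsection{Contracting a family of curves}

\begin{lemma}\label{ambient}
There are nonsingular irreducible varieties $Y\supset Z$ of arbitrarily
large dimension, with projective maps $\pi:Y\to X_1$ onto normal affine
varieties $X_1\supset T$, such that $\pi$ is an isomorphism over $X_1-T$,
$\pi^{-1}(T)=Z$, and $\pi|_Z$ is the projection to $T$. If
$H^1(Z,\OO_Z)=0$, then $X_1$ has rational singularities.
\end{lemma}

\begin{proof}
On $P=\PP^R\times\A^m$, choose $e\ge1$ and a section $g$ of
$\OO(e)^{\oplus c}$ with zero scheme $Z$. For large $l$, choose a
surjection of vector bundles $q:\OO(-e)^{\oplus l}\to\OO(e)^{\oplus c}$.
In the total space of $\OO(-e)^{\oplus l}$ put
$$Y=\{y: q(y)=g\}.$$
This is a bundle of affine spaces over $P$, so it is nonsingular and
irreducible. Its scheme-theoretic intersection with the zero section is
$Z$.

The inclusion $\OO(-e)\subset\OO\otimes\Sym^e\C^{R+1}$ gives a projective
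morphism
$$Y\to\A^m\times(\Sym^e\C^{R+1})^l .$$
It is injective outside $Z$, and the scheme-theoretic inverse image of
$\A^m\times\{0\}$ is $Z$. Let $\pi:Y\to X_1$ be its Stein factorization,
and embed $T$ in $X_1$ through $\{o\}\times T$. The fibres of $Z\to T$
are connected, so $\pi$ has the stated properties.

Let $\mathfrak a\subset\OO(X_1)$ be the ideal generated by the
coordinates of $(\Sym^e\C^{R+1})^l$. These coordinates generate the ideal
sheaf $\mathcal I_Z$. Coherent sheaves on $Y$ have no cohomology in
degrees $\ge2$, so $H^1$ is right exact. Hence the image of
$H^1(\mathcal I_Z)$ in $H=H^1(\OO_Y)$ is $\mathfrak aH$. If
$H^1(\OO_Z)=0$, we get $H=\mathfrak aH$. But $H$ is finitely generated
and supported on $T=V(\mathfrak a)$, so a power of $\mathfrak a$ kills
it. Thus $H=0$, and $X_1$ has rational singularities.
\end{proof}

\subsection{Reduction of the dimension}

\begin{proposition}\label{general}
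Let $d\ge\dim T+2$. There is an irreducible affine variety $X$ of
dimension $d$, containing $T$ as a closed subvariety and nonsingular
outside it, such that the normalization map of $X$ is bijective and
$$(\Q_X)_{<d}\cong(C(Z)[-1])_{<d}.$$
If $H^1(Z,\OO_Z)=0$, then $X$ can be taken normal and Gorenstein.
\end{proposition}

\begin{proof}
Take $\pi:Y\to X_1$ as in Lemma \ref{ambient}, with $M=\dim Y\ge d+2$.

{\sl Step 1.} We choose $D\subset Y$ containing $Z$, with image
$X_2\subset X_1$. If $H^1(\OO_Z)\ne0$, put $D=Y$ and $X_2=X_1$.

If $H^1(\OO_Z)=0$, then $X_1$ is Cohen--Macaulay with canonical module
$\pi_*\omega_Y$ (Theorem 5.10 of [K-M]). As $X_1$ is affine, there is a
finite dimensional space of sections of $\omega_Y^{-1}$, all vanishing on
$Z$, which embeds $Y-Z=X_1-T$ in a projective space. Let $\sigma$ be a
general member, and let $D$ be its divisor. By Bertini's theorem, $D-Z$
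is nonsingular and irreducible. It is dense in $D$, since $\dim Z<M-1$.
Multiplication by $\sigma$ identifies $\pi_*\omega_Y$ with the ideal
$\pi_*\OO_Y(-D)$ of $\OO_{X_1}$. Let $X_2$ be the subscheme defined by
this ideal. It has support $\pi(D)$ and agrees with $D$ outside $T$. The
quotient of a Cohen--Macaulay domain by a proper ideal isomorphic to its
canonical module is Gorenstein (Proposition 3.3.18 of [B-H]). So $X_2$ is
Gorenstein.

In both cases $X_2-T$ is nonsingular, irreducible and dense in $X_2$.
Further, $\Q_D\ge M-1$ by (P3), so $R\pi_*\Q_D\ge M-2\ge d$ by (P2).
Lemma \ref{contract} gives $(\Q_{X_2})_{<d}\cong(C(Z)[-1])_{<d}$.

{\sl Step 2.} Choose a finite dimensional subspace of the ideal of $T$ in
$X_2$ which embeds $X_2-T$ in a projective space. Let $X$ be the zero set
of $\dim X_2-d$ general members. All its components have dimension at
least $d>\dim T$. By Bertini's theorem, the zero scheme is nonsingular
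and irreducible of dimension $d$ outside $T$. So $X$ is irreducible of
dimension $d$. Lemma \ref{cut} gives the required formula for
$(\Q_X)_{<d}$.

If $X_2$ is Gorenstein, the chosen functions form a regular sequence
along $X$, so their zero scheme is Gorenstein. It is nonsingular in
codimension one, hence reduced and normal.

{\sl Step 3.} It remains to treat the normalization in general. Put
$K=(\Q_X)_{<d}$, which is supported on $T$, and let $\iota:T\to X$ be the
inclusion. The fibres of $Z\to T$ are connected, so $C(Z)[-1]$ lies in
ordinary degrees $\ge2$. The cone of $K\to C(Z)[-1]$ is $\ge d$ and is
supported on $T$, so it too lies in ordinary degrees $\ge2$, by (P1).
Hence so does $K$.

The cone $K'$ of $K\to\Q_X$ is $\ge d$. By (P2) and (P1), $\iota^!K'$
lies in ordinary degrees $\ge2$. Therefore $\iota^!\Q_X$ does. This means
that $\Q_X$ is the (non-derived) direct image of $\Q_{X-T}$. The stalk of
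this direct image at $x$ has dimension equal to the number of analytic
branches of $X$ at $x$. So there is one branch at every point, and the
normalization map is bijective.
\end{proof}

\subsection{Two families of curves}

\begin{proposition}\label{two}
Let $W_1,\dots,W_r$ be closed subsets of $T$, and let $d\ge\dim T+2$.

(1) There is a normal Gorenstein irreducible affine variety $X\supset T$
of dimension $d$ with
$(\Q_X)_{<d}\cong\bigoplus_a(\Q_{W_a}[-3])_{<d}$.

(2) If $\Q_T\ge d-3$, there is an irreducible affine variety $X\supset T$
of dimension $d$, with bijective normalization map, such that
$(\Q_X)_{<d}\cong\bigoplus_a(\Q_{W_a}[-2])_{<d}$.
\end{proposition}

\begin{proof}
(1) Take $Z$ as in Example \ref{star}, where the $\ell_a$ are the
coordinate lines through $o=(1:0:\dots:0)$ in $\PP^r$. In affine
coordinates $z_1,\dots,z_r$ at $o$, the coordinate ring of $Z$ is
$\OO(T)\oplus\bigoplus_a z_a\OO(W_a)[z_a]$. So there is an exact sequence
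$$0\to\bigoplus_a\OO_{\ell_a\times W_a}(-1)\to\OO_Z
\to\OO_{\{o\}\times T}\to0 ,$$
and $H^1(Z,\OO_Z)=0$. Apply Proposition \ref{general}.

(2) Let $W_a$ be the zero set of functions $f_{a,j}$ on $T$. Take a
vector space with basis $e_0,\,e_a,\,e'_a,\,e_{a,j}$. Let $\PP^R$ be its
space of lines, and let $o=[e_0]$. Let $\Gamma$ be the union of $r$
copies of $\PP^1$ glued at the points $(1:0)$. Define
$\mu:\Gamma\times T\to\PP^R\times T$ over $T$ by sending $((v:w),b)$, on
the $a$-th copy, to the line spanned by
$$(v^3+w^3)\,e_0+v^2w\,e_a+vw^2\,e'_a+w^3\sum_jf_{a,j}(b)\,e_{a,j}.$$
Let $Z$ be the image of this finite map.

If $vw\ne0$, the image point determines $a$ and $(v:w)$. The point
$(0:1)$ of the $a$-th copy goes to $o$ when $b\in W_a$, and otherwise to
a point with no other preimage. So the only effect of $\mu$ is to glue
the $a$-th section $(0:1)$ to the section $(1:0)$ over $W_a$. This gives
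an exact sequence
$$0\to\Q_Z\to\mu_*\Q_{\Gamma\times T}\to
\bigoplus_a\Q_{\{o\}\times W_a}\to0 .$$
Pushing forward to $T$, and using
$C(\Gamma\times T)=\Q_T^{\oplus r}[-2]$, we get a triangle
$$\bigoplus_a\Q_{W_a}[-2]\to C(Z)[-1]\to\Q_T^{\oplus r}[-3].$$
The last term is $\ge d$. Now apply (P5) and Proposition \ref{general}.
\end{proof}

\section{The classification}

In section 6.1 we combine the models with the two constructions. In
section 6.2 we return from perverse sheaves to $\D$-modules.

\subsection{The possible tables}

\begin{theorem}\label{main}
For a table $\Lambda$ of size $d$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\Lambda$ is the Lyubeznik table of a $d$-dimensional local
ring which satisfies $(S_3)$ and is essentially of finite type over a
field of characteristic zero.
\item[(2)] $\Lambda$ is the table of such a ring which is
Cohen--Macaulay.
\item[(3)] $\Lambda$ is the table of $\OO_{X,0}$ for a normal Gorenstein
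complex variety $X$ of pure dimension $d$.
\item[(4)] $\Lambda$ is the table of $\OO_{X,0}$ for a complex variety
$X$ of pure dimension $d$ with rational singularities.
\item[(5)] $\Lambda$ is $3$-admissible. Equivalently, it satisfies the
linear conditions of Lemma \ref{ineq} with $s=3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{normal}
For a table $\Lambda$ of size $d$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\Lambda$ is the Lyubeznik table of a $d$-dimensional local
ring which satisfies $(S_2)$ and is essentially of finite type over a
field of characteristic zero.
\item[(2)] $\Lambda$ is the table of $\OO_{X,0}$ for a normal complex
variety $X$ of pure dimension $d$.
\item[(3)] $\Lambda$ is $2$-admissible.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of both theorems]
Gorenstein singularities and rational singularities are Cohen--Macaulay.
Cohen--Macaulay rings satisfy $(S_3)$, and normal rings satisfy $(S_2)$.
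So by Proposition \ref{necessary}, we only have to realize a given
$s$-admissible table
$$\Lambda=u^d+\sum_{a=1}^r\theta_{k_a,i_a,j_a}.$$
If $r=0$, take $X=\A^d$. Otherwise $n=d-s\ge1$, and each triple
$(k_a-s,\,i_a-s,\,j_a-s)$ satisfies the hypothesis of Proposition
\ref{models}. Let $W_a\subset V_n$ be its model.

Suppose that $X$ has dimension $d$ and that, near $0$,
\begin{equation}\label{goal}
(\Q_X)_{<d}\cong\bigoplus_a\big(\Q_{W_a}[-s]\big)_{<d}
=\bigoplus_a(\Q_{W_a})_{<n}[-s].
\end{equation}
The stalk of this complex at $0$ lies in degrees $\ge s$. By Lemma
\ref{last} and (\ref{shift}), the table of $\OO_{X,0}$ is then
$$u^d+(tu)^s\sum_a\Lambda_n(\Q_{W_a})
=u^d+(tu)^s\sum_a\theta_{k_a-s,\,i_a-s,\,j_a-s}=\Lambda .$$

Let $s=3$. The variety $T_n$ of Lemma \ref{toric} has dimension $d-2$ and
contains all the $W_a$. Proposition \ref{rational}, with $T=T_n$, gives
an $X$ with rational singularities satisfying (\ref{goal}). Proposition
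\ref{two}(1), with $T=V_n$, gives a normal Gorenstein one.

Let $s=2$. Then $\dim V_n=d-2$ and $\Q_{V_n}\ge d-2$. Proposition
\ref{two}(2), with $T=V_n$, gives an $X$ satisfying (\ref{goal}) whose
normalization $\nu:X'\to X$ is bijective. Then $\nu_*\Q_{X'}=\Q_X$, and
$\nu_*$ is t-exact and preserves stalks. So $X'$ has the table $\Lambda$
at the point over $0$.
\end{proof}

\begin{example}
We list the Cohen--Macaulay tables in low dimensions. In each case
$\lambda_{d,d}=1$, and the entries not mentioned vanish.
\begin{itemize}
\item For $d\le3$, the table is trivial.
\item For $d=4$, the entry $\lambda_{0,3}=\lambda_{2,4}$ is arbitrary.
\item For $d=5$, the entries $\lambda_{0,3}$, $\lambda_{0,4}$ and
$\lambda_{1,4}$ are arbitrary, while $\lambda_{2,5}=\lambda_{0,4}$ and
$\lambda_{3,5}=\lambda_{0,3}+\lambda_{1,4}$.
\end{itemize}
From $d=6$ on, a nontrivial table can have trivial last column. The first
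example is $u^6+\theta_{3,5,4}$, that is,
$\lambda_{0,4}=\lambda_{2,5}=\lambda_{6,6}=1$.
\end{example}

\begin{remark}
By Theorem \ref{main}, the conditions $(S_r)$ for $r\ge3$ all allow the
same tables in characteristic zero. This contrasts with positive
characteristic [A-Ys]. The varieties in (3) and (4) come from different
constructions. We do not know whether every $3$-admissible table belongs
to a singularity which is both Gorenstein and rational.
\end{remark}

\subsection{The local cohomology modules}

The constructions control the perverse cohomology sheaves themselves, and
not only the dimensions of their stalks.

\begin{theorem}\label{modules}
Let $W\subset\A^m$ be any nonempty closed subvariety, and let
$d\ge\dim W+4$. There exist a linear embedding $\iota:\A^m\to\A^N$ and an
irreducible normal Gorenstein closed subvariety $X\subset\A^N$ of
dimension $d$ such that, as $\D$-modules,
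$$H^{N-i-3}_X(\OO_{\A^N})\cong\iota_+H^{m-i}_W(\OO_{\A^m})
\qquad\mbox{for all } i<d-3 .$$
Every nonzero local cohomology module of $W$ occurs on the right. Every
nonzero local cohomology module of $X$, other than $H^{N-d}_X$, occurs on
the left.
\end{theorem}

\begin{proof}
Apply Proposition \ref{two}(1) with $r=1$ and $T=W_1=W$. Lift the
coordinates of $\A^m$ from $W$ to functions on $X$, and complete them to
a set of generators of $\OO(X)$ by functions vanishing on $W$. This
embeds $X$ in $\A^N=\A^m\times\A^{N-m}$, with $W$ going to
$W\times\{0\}$. We have $\pH^{i+3}\Q_X\cong\iota_*\pH^i\Q_W$ for $i<d-3$.
The isomorphisms follow from (\ref{rh}) and the Riemann--Hilbert
correspondence. The last two statements hold because local cohomology of
the structure sheaf of an affine space vanishes in degrees below the
codimension of the support.
\end{proof}

\section*{References}
\addcontentsline{toc}{section}{References}

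[A] \`Alvarez Montaner, J. : Lyubeznik table of sequentially
Cohen--Macaulay rings. arXiv:1409.7531.

[A-Yn] \`Alvarez Montaner, J. and Yanagawa, K. : Lyubeznik numbers of
local rings and linear strands of graded ideals. Nagoya Math. J. 231
(2018). arXiv:1409.6486.

[A-Ys] \`Alvarez Montaner, J. and Yassemi, S. : Lyubeznik tables of $S_r$
and $CM_r$ rings. arXiv:2407.20129.

[Ar] Artin, M. : Algebraic construction of Brieskorn's resolutions.
J. Algebra 29 (1974) 330--348.

[B-B-D] Beilinson, A., Bernstein, J. and Deligne, P. : Faisceaux pervers.
Ast\'erisque 100 (1982).

[B-H] Bruns, W. and Herzog, J. : {\sl Cohen--Macaulay rings}. Cambridge
University Press, 1993.

[D-T] Dao, H. and Takagi, S. : On the relationship between depth and
cohomological dimension. Compositio Math. 152 (2016) 876--888.
arXiv:1502.06077.

[G-S] Garc\'{\i}a L\'opez, R. and Sabbah, C. : Topological computation of
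local cohomology multiplicities. Collect. Math. 49 (1998) 317--324.

[H-T-T] Hotta, R., Takeuchi, K. and Tanisaki, T. : {\sl $D$-modules,
perverse sheaves, and representation theory}. Birkh\"auser, 2008.

[K] Koll\'ar, J. : Links of complex analytic singularities. Surveys in
Differential Geometry 18 (2013) 157--193.

[K-M] Koll\'ar, J. and Mori, S. : {\sl Birational geometry of algebraic
varieties}. Cambridge University Press, 1998.

[K-N] Klee, S. and Novik, I. : Centrally symmetric manifolds with few
vertices. Adv. Math. 229 (2012) 487--500.

[L] Lyubeznik, G. : Finiteness properties of local cohomology modules (an
application of $D$-modules to commutative algebra). Invent. Math. 113
(1993) 41--55.

[L-R] L\H{o}rincz, A. and Raicu, C. : Iterated local cohomology groups
and Lyubeznik numbers for determinantal rings. Algebra Number Theory 14
(2020) 2533--2569.

[O] Ogus, A. : Local cohomological dimension of algebraic varieties.
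Ann. of Math. 98 (1973) 327--365.

[P-S] Peskine, C. and Szpiro, L. : Dimension projective finie et
cohomologie locale. Publ. Math. I.H.E.S. 42 (1973) 47--119.

[R-S-W] Reichelt, T., Saito, M. and Walther, U. : Dependence of Lyubeznik
numbers of cones of projective schemes on projective embeddings.
arXiv:1803.07448.

[Sw] Switala, N. : Lyubeznik numbers for nonsingular projective
varieties. arXiv:1403.5776.

[V] Varbaro, M. : Cohomological and projective dimensions. Compositio
Math. 149 (2013) 1203--1210.

\end{document}
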